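\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Ad}{Ad}
\newcommand{\pBA}{\mathbf{pBA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}

\title{Tensor products of partial Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramsky and Barbosa asked whether the category of partial Boolean algebras has a monoidal structure that reproduces the tensor product of Hilbert spaces on their algebras of projections. We show that it does not, even for a single pair of complex spaces of finite dimension at least two. We then construct a symmetric monoidal structure that does reproduce the tensor product of real spaces of finite dimension at least three, and that returns two copies of the desired algebra for complex spaces. The real tensor product is characterized in all these dimensions by one infinitary rule about pairs of three-dimensional systems. No monoidal structure that preserves directed colimits can produce it.
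\end{abstract}

\maketitle

\section{Introduction}

\emph{Entanglement} gives a compound quantum system properties that cannot be tested by examining its parts separately. In Hilbert space these properties are supplied by the tensor product. A logical account of quantum theory would like to obtain them from less: from the yes--no questions about each part, together with the knowledge of which questions can be asked simultaneously. This paper determines to what extent that is possible.

We model a system by a \emph{partial Boolean algebra}~\cite{KS}, in which conjunction and disjunction are defined only for pairs of \emph{commeasurable} elements. The main example is the algebra $P(H)$ of projections on a Hilbert space $H$, where commeasurable means commuting. The one-dimensional space gives the two-element Boolean algebra $2$. Write $\pBA$ for the category of partial Boolean algebras.

Kochen~\cite{Kochen} showed that, for finite-dimensional complex spaces, $P(H\otimes K)$ is generated by its copies of $P(H)$ and $P(K)$. What remains is to find the relations. Van den Berg and Heunen~\cite{BH} defined a tensor product on $\pBA$ by making the two copies commeasurable, and Abramsky and Barbosa~\cite{AB} strengthened it with a rule of logical exclusivity. Neither product gives $P(H\otimes K)$. In the closing discussion of~\cite{AB}, Abramsky and Barbosa ask whether \emph{some} monoidal structure $\circledast$ on $\pBA$ makes $P$ a strong monoidal functor, so that the unit is $2$ and
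\[ P(H)\circledast P(K)\cong P(H\otimes K)\text. \]
Our first theorem answers this question. It assumes no naturality of the isomorphism, and no commeasurability between the two factors.

\begin{Theorem}\label{A}
Let $m,n\geq 2$ be integers. No monoidal structure on $\pBA$ with unit $2$ satisfies $P(\C^m)\circledast P(\C^n)\cong P(\C^{mn})$. The same holds with $\R$ in place of $\C$ if $m=2$ or $n=2$.
\end{Theorem}

There are two causes. In dimension two the algebra of projections has too many automorphisms. In higher dimensions, functoriality forces each factor to share its imaginary unit, up to sign, with the compound system. Complex conjugation of one factor alone then has no extension.

The role of conjugation is familiar from related settings. Matolcsi~\cite{Matolcsi} and Aerts and Daubechies~\cite{AD} found that lattice-theoretic axioms for a compound system have the two solutions $H\otimes K$ and $H\otimes\overline K$. Both occur as summands in Hanche-Olsen's tensor product of Jordan algebras~\cite{HO}, and Barnum, Graydon, and Wilce~\cite{BGW} study monoidal categories of Jordan algebras with this extra classical bit. These constructions concern Hilbert lattices or Jordan algebras. Our second theorem obtains the same behaviour from a product that is defined on all partial Boolean algebras.

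\begin{Theorem}\label{B}
There is a symmetric monoidal structure $\circledast$ on $\pBA$ with unit $2$ that restricts to the coproduct of Boolean algebras, and that for all $m,n\geq 3$ satisfies
\begin{align*}
P(\R^m)\circledast P(\R^n)&\cong P(\R^{mn})\text,\\
P(\C^m)\circledast P(\C^n)&\cong P(\C^{mn})\times P(\C^{mn})\text.
\end{align*}
It makes $P$ strong symmetric monoidal on the groupoid of nonzero real Hilbert spaces of finite dimension other than two.
\end{Theorem}

Thus Theorem~\ref{A} lists exactly the cases that fail. In the complex case a single further relation, which fixes a sign in the Peres--Mermin square~\cite{Mermin,Peres}, yields the usual tensor product.

The purpose of the question in~\cite{AB} was a logical characterization of the tensor product. One might therefore hope to obtain at least the real case by adding more rules to those of~\cite{AB,BH}. A construction by generators and rules with finitely many premises preserves directed colimits, because each derivation involves finitely many generators. Our third theorem excludes all such constructions, for a reason unrelated to conjugation.

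\begin{Theorem}\label{C}
Let $m,n\geq 2$. If a monoidal structure on $\pBA$ with unit $2$ satisfies $P(\R^m)\circledast P(\R^n)\cong P(\R^{mn})$, then $(-)\circledast P(\R^n)$ does not preserve directed colimits.
\end{Theorem}

Infinitely many premises are therefore needed. It turns out that they are needed only in bounded dimension. The \emph{qutrit rule} of Definition~\ref{def:rule} says, roughly, that two commeasurable copies of $P(\R^3)$ generate a copy of $P(\R^9)$.

\begin{Theorem}\label{D}
Let $m,n\geq 3$. Among the partial Boolean algebras that obey the qutrit rule, $P(\R^m\otimes\R^n)$ is freely generated by commeasurable copies of $P(\R^m)$ and $P(\R^n)$.
\end{Theorem}

Section~\ref{sec:pba} collects what we need about morphisms and generators. Section~\ref{sec:symmetries} proves Theorem~\ref{A}, and Section~\ref{sec:monoidal} constructs the product of Theorem~\ref{B}. Sections~\ref{sec:finitary} and~\ref{sec:rule} treat finitary and infinitary rules, and prove Theorems~\ref{C} and~\ref{D}. Section~\ref{sec:conclusion} lists some remaining questions.

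\section{Partial Boolean algebras of projections}\label{sec:pba}

\begin{definition}
A \emph{partial Boolean algebra} is a set $A$ with a reflexive symmetric relation $\odot$ of commeasurability, constants $0,1$, a unary operation $\neg$, and binary operations $\wedge,\vee$ defined on commeasurable pairs. Every set of pairwise commeasurable elements must lie in a set of pairwise commeasurable elements that forms a Boolean algebra under these operations. A \emph{morphism} preserves $\odot$, the constants, and the operations. A \emph{subalgebra} is a subset containing $0,1$ and closed under the operations, with the induced relation~$\odot$.
\end{definition}

We allow the trivial algebra, in which $0=1$. The algebra $2$ is initial, and products are formed coordinatewise. Directed colimits are formed on underlying sets: two elements are equal, or commeasurable, in the colimit if and only if they become so at some stage.

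We use the following consequences of the definition freely. The elements commeasurable with a given element form a subalgebra. So does the preimage of a subalgebra under a morphism, and so does the set on which two morphisms agree. In particular, a morphism is determined by its values on generators. An injective morphism that reflects $\odot$ is an isomorphism onto a subalgebra.

\begin{lemma}\label{lem:product}
Let $A=A_1\times\cdots\times A_k$, and let $\epsilon_i\in A$ have $1$ in coordinate $i$ and $0$ elsewhere.
\begin{enumerate}
\item If a subalgebra $S$ contains each $\epsilon_i$, and for each $i$ the $i$th coordinates of its elements generate $A_i$, then $S=A$.
\item A morphism $h\colon A_1\times A_2\to D$ factors through the first projection if and only if $h(1,0)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The elements $a\in A_i$ with $(0,\ldots,a,\ldots,0)\in S$ form a subalgebra of $A_i$. Taking meets with $\epsilon_i$ shows that it contains the $i$th coordinate of each element of $S$, so it is $A_i$. Now take joins.

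(2) Necessity is clear. If $h(1,0)=1$, then $h(a,b)=h(a,0)$, and $a\mapsto h(a,0)$ is a morphism.
\end{proof}

Throughout, $\F$ is $\R$ or $\C$, and unitary means orthogonal when $\F=\R$. For a $*$-algebra $\mc A$ of matrices, $P(\mc A)$ is the partial Boolean algebra of its self-adjoint idempotents, with $p\wedge q=pq$ and $\neg p=1-p$. Thus $P(\F^m)=P(M_m(\F))$. We write $[u]$ for the projection onto the line through $u$, and $\Ad_U(a)=UaU^*$. A \emph{real homomorphism} is a unital real-linear $*$-homomorphism.

We need two classical theorems, both for $m\geq 3$. Gleason's theorem~\cite{Gleason} says that every map $P(\F^m)\to[0,1]$ that is additive on orthogonal pairs has the form $p\mapsto\operatorname{tr}(\rho p)$. A theorem of Jacobson and Rickart~\cite{JR} says that every real-linear map preserving squares, from the Hermitian matrices in $M_m(\F)$ to an associative real algebra, extends to a ring homomorphism on $M_m(\F)$. They combine in a well-known way.

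\begin{proposition}\label{prop:linear}
For $m\geq 3$ and $\F'\in\{\R,\C\}$, every morphism $f\colon P(\F^m)\to P(M_N(\F'))$ extends uniquely to a real homomorphism $M_m(\F)\to M_N(\F')$.
\end{proposition}
\begin{proof}
Apply Gleason's theorem to $p\mapsto\langle f(p)\xi,\xi\rangle$ for each unit vector $\xi$. It shows that a real linear relation $\sum\lambda_ip_i=0$ implies $\sum\lambda_if(p_i)=0$. So $f$ extends linearly to Hermitian matrices. By the spectral theorem the extension preserves squares, and hence it extends to a ring homomorphism. This homomorphism fixes real scalars. The projections generate $M_m(\F)$ as a real algebra, so it preserves adjoints and is unique.
\end{proof}

Next we turn to generators of $P(\F^m\otimes\F^n)$. Call the projections $p\otimes 1$ and $1\otimes q$ \emph{local}.

\begin{definition}\label{def:grid}
Regard the basis vectors $e_i\otimes e_j$ as the cells of a rectangular grid, where a \emph{row} consists of the cells with a fixed $j$. An \emph{edge plane} is the span of two horizontally or vertically adjacent cells. The \emph{snake} $b_1,\ldots,b_{mn}$ lists the cells row by row, in alternating directions.
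\end{definition}

Each vector in an edge plane has the form $u\otimes v$. Consecutive cells of the snake span an edge plane, so the unitary groups of the edge planes generate the unitary group of $\F^m\otimes\F^n$. The complex case of the next result is due to Kochen~\cite{Kochen}. We give a proof that covers both fields.

\begin{proposition}\label{prop:generate}
The local projections generate $P(\F^m\otimes\F^n)$.
\end{proposition}
\begin{proof}
We may assume $m,n\geq2$. Let $S$ be the subalgebra generated by the local projections. For $\lambda\in\F$ of modulus one, put $r=1+(\lambda-1)[u]\otimes[v]$ and $s=1+(\lambda-1)[u]$. Then
\begin{equation}\label{eq:control}
\Ad_r(p\otimes 1)=p\otimes(1-[v])+\Ad_s(p)\otimes[v]\text,
\end{equation}
which lies in $S$. Symmetrically $\Ad_r(1\otimes q)\in S$. Hence $\Ad_r$ maps $S$ into itself. Products of such operators $r$ give the unitary group of each edge plane, and hence every unitary operator. As $S$ contains $[e_1\otimes e_1]$, it contains every projection of rank one, and so every projection.
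\end{proof}

\section{Symmetries of a compound system}\label{sec:symmetries}

Let $\circledast$ be a monoidal structure on $\pBA$ with unit $2$. Since $2$ is initial, there are morphisms
\[ f\colon A\cong A\circledast 2\to A\circledast B\text,\qquad g\colon B\cong 2\circledast B\to A\circledast B\text, \]
natural in $A$ and $B$. We call them the \emph{canonical maps}. For an automorphism $\alpha$ of $A$, put $\hat\alpha=\alpha\circledast\mathrm{id}_B$. Then $\alpha\mapsto\hat\alpha$ is a group homomorphism, and
\begin{equation}\label{eq:equivariant}
\hat\alpha\circ f=f\circ\alpha\text,\qquad \hat\alpha\circ g=g\text.
\end{equation}
The symmetric statements hold for automorphisms of $B$.

\begin{proposition}\label{prop:two}
For no $B$ and no integer $N\geq 3$ is $P(\F^2)\circledast B$ or $B\circledast P(\F^2)$ isomorphic to $P(\F^N)$.
\end{proposition}
\begin{proof}
By symmetry, suppose $P(\F^2)\circledast B\cong P(\F^N)$. Distinct projections of rank one on $\F^2$ commute only when they are complementary. So for any set of complementary pairs, interchanging the two members of each of these pairs is an automorphism. These automorphisms form a group of cardinality $2^{\mathfrak c}$, where $\mathfrak c=|\R|$.

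If $\alpha$ in this group interchanges $p$ and $\neg p$, then $\hat\alpha(f(p))=\neg f(p)\neq f(p)$. Hence the group embeds in the automorphism group of $P(\F^N)$. By Proposition~\ref{prop:linear} the latter has cardinality at most $\mathfrak c$, a contradiction.
\end{proof}

For the rest of this section suppose that $m,n\geq 3$ and that $P(\F^m)\circledast P(\F^n)$ has been identified with $P(\F^{mn})$ by some isomorphism. By Proposition~\ref{prop:linear}, the canonical maps extend to real homomorphisms
\[ F\colon M_m(\F)\to M_{mn}(\F)\text,\qquad G\colon M_n(\F)\to M_{mn}(\F)\text. \]
They are injective because their domains are simple. We also extend each $\alpha$ and $\hat\alpha$ to a real automorphism of the corresponding matrix algebra. By uniqueness,~\eqref{eq:equivariant} holds for the extensions. Let $\mc M$ be the commutant in $M_{mn}(\F)$ of the image of $G$.

\begin{lemma}\label{lem:implement}
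Let $U\in M_m(\F)$ be unitary and $\alpha=\Ad_U$. Then $\hat\alpha=\Ad_V$ for a unitary $V\in\mc M$, and
\begin{equation}\label{eq:intertwine}
\Ad_V\circ F=F\circ\Ad_U\text.
\end{equation}
\end{lemma}
\begin{proof}
A real automorphism of $M_{mn}(\C)$ preserves the centre, so it sends $i$ to $\pm i$. If $\F=\C$ then $U$ is the square of a unitary, so $\hat\alpha$ is the square of a real automorphism and fixes $i$. Thus for either field $\hat\alpha$ is an $\F$-linear $*$-automorphism, and hence equals $\Ad_V$ for a unitary $V$. The remaining claims are~\eqref{eq:equivariant}.
\end{proof}

\begin{proposition}\label{prop:complex}
If $\F=\C$, then $F(i)=\pm i$ and $G(i)=\pm i$.
\end{proposition}
\begin{proof}
The operator $G(i)$ is skew-Hermitian, has square $-1$, and commutes with the image of $G$. On its two eigenspaces $G$ is respectively complex-linear and conjugate-linear. So these have dimensions $kn$ and $ln$ with $k+l=m$, and $\mc M\cong M_k(\C)\oplus M_l(\C)$.

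Let $L$ be the compact Lie group of pairs of unitaries $(U,V)\in M_m(\C)\times\mc M$ that satisfy~\eqref{eq:intertwine}. Its first projection is onto $U(m)$ by Lemma~\ref{lem:implement}, and the kernel contains all $(1,\lambda)$ with $|\lambda|=1$. Since $F$ is injective, the kernel of the second projection consists exactly of the pairs $(\lambda,1)$. Therefore
\[ m^2+1\leq\dim L\leq k^2+l^2+1\text. \]
This forces $kl=0$, that is, $G(i)=\pm i$. Interchanging the factors gives $F(i)=\pm i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{prop:two} covers the cases $m=2$ and $n=2$. Let $\F=\C$ and $m,n\geq3$, and let $\alpha$ be entrywise conjugation on $P(\C^m)$. Its extension to $M_m(\C)$ is again entrywise conjugation. By~\eqref{eq:equivariant} we have $\hat\alpha(F(i))=-F(i)$ and $\hat\alpha(G(i))=G(i)$. By Proposition~\ref{prop:complex}, the first equation says $\hat\alpha(i)=-i$ and the second says $\hat\alpha(i)=i$.
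\end{proof}

\begin{remark}
The proof uses only automorphisms and the canonical maps. It therefore applies to a monoidal structure on any full subcategory of $\pBA$ that contains $2$ and the three algebras involved. An example is the category of algebras satisfying logical exclusivity~\cite{AB}.
\end{remark}

In the real case the same method identifies the canonical maps. This will be used in Section~\ref{sec:finitary}.

\begin{proposition}\label{prop:real}
If $\F=\R$, there is an isomorphism $P(\R^m)\circledast P(\R^n)\cong P(\R^m\otimes\R^n)$ under which $f(p)=p\otimes1$ and $g(q)=1\otimes q$.
\end{proposition}
\begin{proof}
Here $\mc M\cong M_m(\R)$, and the commutant $\mc N$ of the image of $F$ is isomorphic to $M_n(\R)$. Let $L$ be the closure of the group of pairs $(U,V)$ of orthogonal matrices with $\Ad_U\circledast\,\mathrm{id}=\Ad_V$. Every pair in $L$ satisfies $V\in\mc M$ and~\eqref{eq:intertwine}. The first projection of $L$ is onto $O(m)$, and the second has finite kernel. Comparing dimensions, the image of the second contains the identity component $SO(\mc M)$ of the orthogonal group of $\mc M$. Likewise, the closure of the set of orthogonal matrices $W$ that implement automorphisms $\mathrm{id}\circledast\beta$ contains $SO(\mc N)$.

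The automorphisms $\alpha\circledast\mathrm{id}$ and $\mathrm{id}\circledast\beta$ commute, so $VWV^{-1}W^{-1}=\pm1$ for the matrices that implement them. This persists in the closures. By connectedness, $SO(\mc M)$ commutes with $SO(\mc N)$. Since $m,n\geq 3$, these groups span $\mc M$ and $\mc N$. So $\mc M$ lies in the commutant of $\mc N$, which is the image of $F$, and equals it by dimension. Thus $F$ and $G$ have commuting images and define a real homomorphism $M_m(\R)\otimes M_n(\R)\to M_{mn}(\R)$. By simplicity and dimension it is an isomorphism.
\end{proof}

\section{A monoidal structure}\label{sec:monoidal}

Fix a class $\mc K$ of partial Boolean algebras. We combine algebras by imposing the relations that hold whenever they are represented side by side in a member of $\mc K$. To obtain the unit law for algebras with few such representations, we also admit some degenerate representations.

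\begin{definition}
A finite family of morphisms $f_i\colon A_i\to D$ is \emph{compatible} if $f_i(a)\odot f_j(b)$ for all $i\neq j$, $a\in A_i$, and $b\in A_j$. A morphism is \emph{two-valued} if its image lies in $\{0,1\}$. A compatible family is \emph{admissible} if $D\in\mc K$, or if all but at most one of the $f_i$ are two-valued.
\end{definition}

\begin{definition}\label{def:universal}
A compatible family $\iota_i\colon A_i\to T$ is \emph{universal} if:
\begin{enumerate}
\item the images of the $\iota_i$ generate $T$;
\item each admissible family $f_i\colon A_i\to D$ has an \emph{extension}, that is, a morphism $h\colon T\to D$ with $h\circ\iota_i=f_i$;
\item two elements of $T$ are equal, respectively commeasurable, whenever their images under all these extensions are.
\end{enumerate}
\end{definition}

Extensions are unique by (1).

\begin{lemma}\label{lem:universal}
Any $A_1,\ldots,A_k$ have a universal family. It is unique up to a unique isomorphism commuting with the $\iota_i$, and is functorial in the $A_i$.
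\end{lemma}
\begin{proof}
Call two admissible families equivalent if the subalgebras they generate are isomorphic by a map that commutes with the families. These subalgebras have bounded cardinality, so there is a set of representatives. Let $\Pi$ be the product of their codomains. The representatives give a compatible family $\iota_i\colon A_i\to\Pi$, and the subalgebra $T$ that it generates is universal.

For any other universal $T'$, the extensions give a morphism $T'\to\Pi$. By (3) it is injective and reflects $\odot$, and by (1) its image is $T$. Finally, composing an admissible family with morphisms $B_i\to A_i$ gives an admissible family. So the universal algebra of the $B_i$ maps to $\Pi$, and by (1) it maps into $T$. Functoriality can be checked on generators.
\end{proof}

Write $A\circledast_{\mc K}B$ for the codomain of the universal family of $A,B$.

\begin{proposition}\label{prop:monoidal}
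The functor $\circledast_{\mc K}$ is a symmetric monoidal structure on $\pBA$ with unit $2$. On Boolean algebras it is the Boolean coproduct.
\end{proposition}
\begin{proof}
We omit the subscript. The definition is symmetric. The identity of $A$ and the morphism $2\to A$ form a universal family, since they form an admissible one. Thus $A\circledast2\cong A$.

For associativity we show that $T=(A\circledast B)\circledast C$ is universal for $A,B,C$. Condition (1) is clear. For (2), let $(f,g,h)$ be admissible with codomain $D$. Then $(f,g)$ is admissible and has an extension $k\colon A\circledast B\to D$. The image of $k$ lies in the subalgebra generated by the images of $f$ and $g$. Hence $(k,h)$ is compatible, and $k$ is two-valued if $f$ and $g$ are. So $(k,h)$ is admissible and extends to $T$.

For (3), suppose that $x,y\in T$ have equal images under the extensions of all admissible triples. We must show the same for each admissible pair $k\colon A\circledast B\to D$, $h\colon C\to D$, and may assume $D$ is nontrivial. If $D\in\mc K$ or $k$ is two-valued, the pair restricts to an admissible triple and we are done. Otherwise $h$ comes from a morphism $\chi\colon C\to2$. The extension of $(k,h)$ is then $k\circ\pi$, where $\pi\colon T\to A\circledast B$ extends $(\mathrm{id},\chi)$. For each admissible pair $(f,g)$ the triple $(f,g,\chi)$ is admissible, so the extension of $(f,g)$ identifies $\pi(x)$ and $\pi(y)$. Hence $\pi(x)=\pi(y)$, which suffices. The same argument applies to commeasurability.

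Symmetrically $A\circledast(B\circledast C)$ is universal, which gives the associator. All naturality and coherence diagrams commute, because they commute on generators.

If $A$ and $B$ are Boolean, each compatible pair takes values in a Boolean subalgebra and so extends to the Boolean coproduct. Two-valued morphisms separate the elements of the coproduct, so it is universal.
\end{proof}

It remains to compute the product of projection algebras. In the complex case we need a variant of Proposition~\ref{prop:generate}.

\begin{lemma}\label{lem:double}
For $m,n\geq2$, the algebra $P(\C^m\otimes\C^n)\times P(\C^m\otimes\C^n)$ is generated by the elements $f(p)=(p\otimes1,p\otimes1)$ and $g(q)=(1\otimes q,1\otimes\overline q)$.
\end{lemma}
\begin{proof}
Choose coordinate planes in $\C^m$ and $\C^n$, and let $e$ be the projection onto their tensor product. Let $X,Y,Z$ be the Pauli matrices on either plane, extended by zero. For $W\in\{X,Y,Z\}$, let $W_\pm$ be the projection onto the eigenspace for $\pm1$, and put
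\begin{align*}
c_W&=\bigl(f(W_+)\wedge g(W_-)\bigr)\vee\bigl(f(W_-)\wedge g(W_+)\bigr)\\
&=\tfrac12\bigl(e-W\otimes W,\ e-W\otimes\overline W\bigr)\text.
\end{align*}
Distinct Pauli matrices anticommute, so $c_X,c_Y,c_Z$ commute. Since $XYZ=i$ on the plane, their symmetric difference is
\[ \tfrac12\bigl(e-XYZ\otimes XYZ,\ e-XYZ\otimes\overline{XYZ}\bigr)=(e,0)\text. \]
The join of these elements over all choices of coordinate planes is $(1,0)$. Now apply Lemma~\ref{lem:product}(1) and Proposition~\ref{prop:generate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\mc K$ consist of the algebras $P(\R^N)$ for $N\geq1$, and let $\circledast=\circledast_{\mc K}$. For $m,n\geq3$ put $\mc A=M_m(\F)\otimes_\R M_n(\F)$. If $\F=\R$, then $\mc A=M_{mn}(\R)$. If $\F=\C$, then $a\otimes b\mapsto(a\otimes b,a\otimes\overline b)$ identifies $\mc A$ with $M_{mn}(\C)\oplus M_{mn}(\C)$. We show that the maps $p\mapsto p\otimes1$ and $q\mapsto1\otimes q$ into $P(\mc A)$ are universal.

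Condition (1) is Proposition~\ref{prop:generate} or Lemma~\ref{lem:double}. By Proposition~\ref{prop:linear}, neither factor has a morphism to $2=P(\R)$. So an admissible pair with nontrivial codomain takes values in some $P(\R^N)$. Its members extend to real homomorphisms, whose images commute because they are generated by commuting sets of projections. These give a real homomorphism $\mc A\to M_N(\R)$, which proves (2). Any faithful real representation of $\mc A$ witnesses (3).

The resulting isomorphisms, and those for a one-dimensional factor, are determined by their values on local projections. Naturality with respect to orthogonal isomorphisms and compatibility with the associator, unit, and symmetry again hold on generators.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:double} writes $(1,0)$ as an explicit term $\tau$ in finitely many local projections. By Lemma~\ref{lem:product}(2), for $m,n\geq3$ the algebra $P(\C^m\otimes\C^n)$ is the quotient of $P(\C^m)\circledast P(\C^n)$ by the one relation $\tau=1$.
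\end{remark}

\section{Finitary rules}\label{sec:finitary}

A compound system can express that a real parameter in one part equals a real parameter in the other. Finitely many logical relations in one part, however, cannot fix a transcendental parameter. We make both statements precise.

\begin{lemma}\label{lem:compare}
For $s,t\in\R$, define projections on $\R^m\otimes\R^n$ by
\begin{align*}
z&=[e_1]\otimes[e_1]+[e_2]\otimes[e_2]\text,\\
x_s&=[e_1+se_2]\otimes[e_1+e_2]+[e_1-se_2]\otimes[e_1-e_2]\text,\\
y_t&=[e_1+e_2]\otimes[e_1+te_2]+[e_1-e_2]\otimes[e_1-te_2]\text.
\end{align*}
Then $z$ commutes with $x_s$ and $y_t$, and $x_s\wedge z=y_t\wedge z$ if and only if $s=t$.
\end{lemma}
\begin{proof}
In each line the two summands are orthogonal. Adding and subtracting the two product vectors shows that the range of $x_s$ is spanned by
\[ \psi_s=e_1\otimes e_1+s\,e_2\otimes e_2\qquad\text{and}\qquad e_1\otimes e_2+s\,e_2\otimes e_1\text. \]
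The first vector lies in the range of $z$ and the second in its kernel. So $x_s$ commutes with $z$, and $x_s\wedge z=[\psi_s]$. Symmetrically $y_t\wedge z=[\psi_t]$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $k\subseteq\R$ be a finitely generated field, and let $t\in k$ be transcendental. There is a field embedding $\sigma\colon k\to\R$ with $\sigma(t)\neq t$.
\end{lemma}
\begin{proof}
Write $k=\mathbb Q(t_1,\ldots,t_r)(\theta)$, where $t=t_1,\ldots,t_r$ is a transcendence basis. Then $\theta$ is a simple real root of its minimal polynomial, whose coefficients are rational functions of the $t_i$. Choose algebraically independent reals $t_i'$ close to the $t_i$, with $t_1'\neq t_1$. By the implicit function theorem the perturbed polynomial has a real root $\theta'$. Send $t_i$ to $t_i'$ and $\theta$ to $\theta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Proposition~\ref{prop:two} we have $m,n\geq3$. Put $A=P(\R^m)$ and $B=P(\R^n)$, and identify $A\circledast B$ with $P(\R^m\otimes\R^n)$ as in Proposition~\ref{prop:real}. For a finitely generated field $k\subseteq\R$, let $A_k$ be the subalgebra of $A$ of matrices with entries in $k$. Then $A$ is the directed colimit of the $A_k$. Suppose that $A\circledast B$ is the colimit of the $A_k\circledast B$.

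Fix a transcendental $t$. Read $x_t\wedge z$ and $y_t\wedge z$ as terms in finitely many elements $f(p)$ and $g(q)$, by replacing $p\otimes q$ with $f(p)\wedge g(q)$ and $+$ with $\vee$. In $A\circledast B$ both terms are defined and they are equal. This amounts to finitely many instances of commeasurability and one equation. So it already holds in $A_k\circledast B$ for some $k$ containing $t$.

Take $\sigma$ from Lemma~\ref{lem:field}. Applied entrywise it gives a morphism $A_k\to A$. This morphism fixes rational matrices and sends $[e_1\pm te_2]$ to $[e_1\pm\sigma(t)e_2]$. By naturality, $\sigma\circledast\mathrm{id}_B$ sends $f(p)$ to $f(\sigma(p))$ and $g(q)$ to $g(q)$. Hence $x_{\sigma(t)}\wedge z=y_t\wedge z$ in $A\circledast B$, contradicting Lemma~\ref{lem:compare}.
\end{proof}

\section{The qutrit rule}\label{sec:rule}

All spaces in this section are real. Let $\mc E=M_3(\R)\oplus\R$. It describes a three-dimensional system together with one further outcome, recording that the system is absent.

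\begin{definition}\label{def:rule}
A partial Boolean algebra $D$ \emph{obeys the qutrit rule} if for each compatible pair $f,g\colon P(\mc E)\to D$ there is a morphism $h\colon P(\mc E\otimes\mc E)\to D$ with $h(p\otimes1)=f(p)$ and $h(1\otimes q)=g(q)$.
\end{definition}

Here $P(\mc E\otimes\mc E)=P(\R^9)\times P(\R^3)\times P(\R^3)\times2$. By Lemma~\ref{lem:product}(1) and Proposition~\ref{prop:generate} it is generated by the local projections, so $h$ is unique.

\begin{proposition}\label{prop:sound}
Each $P(\R^N)$ obeys the qutrit rule.
\end{proposition}
\begin{proof}
Applying Proposition~\ref{prop:linear} on the range of $f(1,0)$ extends $f$ to a real homomorphism on $\mc E$, and likewise for $g$. The two images commute, so we obtain a real homomorphism on $\mc E\otimes\mc E$.
\end{proof}

Fix $m,n\geq3$ and put $N=mn$. Our plan is to let $O(N)$ act on the compatible pairs with values in an algebra that obeys the rule. For this we need a presentation of $O(N)$ in which each relation involves few cells of the grid of Definition~\ref{def:grid}. Presentations of compact groups by small subgroups are known~\cite{Borovoi}, and Euler angles play a similar role for quantum circuits~\cite{Clement}. We prove the version that we need.

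\begin{definition}
An \emph{edge reflection} is an operator $1-2[w]$ with $w$ a nonzero vector in an edge plane. Let $\Gamma$ be the group with one generator for each edge reflection, and with the following relations:
\begin{itemize}
\item[(R1)] generators with orthogonal vectors commute;
\item[(R2)] all relations of $O(N)$ among generators whose vectors lie in the span of three consecutive cells of a row;
\item[(R3)] all relations of $O(N)$ among generators whose vectors lie in the span of a $2\times2$ square of cells.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:presentation}
The natural map $\Gamma\to O(N)$ is an isomorphism.
\end{lemma}
\begin{proof}
It is onto by the remark after Definition~\ref{def:grid}. Let $G_k\subseteq\Gamma$ be generated by the edge reflections of the plane spanned by the cells $b_k,b_{k+1}$ of the snake. Let $\Gamma_k$ be generated by $G_1,\ldots,G_{k-1}$.

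First we show $\Gamma_N=\Gamma$. The reflections of three sides of a $2\times2$ square generate its orthogonal group. So by (R3), if $\Gamma_N$ contains the generators of three sides, then it contains those of the fourth. The snake uses every horizontal edge and one vertical edge between each two consecutive rows. Moving along these rows one square at a time gives all vertical edges.

Three consecutive cells of the snake lie in a row or in a square. By (R2) and (R3), the group generated by $G_{k-1}$ and $G_k$ therefore maps isomorphically onto $O(3)$. The decomposition into Euler angles shows that it equals $G_{k-1}G_kG_{k-1}$. We claim that
\[ \Gamma_{k+1}=\Gamma_kG_k\Gamma_k\text. \]
This is clear for $k=1$. For $k\geq2$, the group $G_k$ commutes with $\Gamma_{k-1}$ by (R1). So by induction
\[ G_k\Gamma_kG_k=\Gamma_{k-1}G_kG_{k-1}G_k\Gamma_{k-1}\subseteq\Gamma_kG_k\Gamma_k\text. \]
Thus $\Gamma_kG_k\Gamma_k$ is closed under products, which proves the claim.

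The map to $O(N)$ is injective on $\Gamma_2=G_1$. Let $k\geq2$, and suppose that $\alpha\gamma\beta$ maps to $1$, where $\alpha,\beta\in\Gamma_k$ and $\gamma\in G_k$. Since $\alpha$ and $\beta$ fix $b_{k+1}$, so does $\gamma$. Hence $\gamma$ is $1$ or the generator $1-2[b_k]$, and both lie in $G_{k-1}$. So $\alpha\gamma\beta\in\Gamma_k$, and it is trivial by induction.
\end{proof}

Now let $D$ obey the qutrit rule. Let $\Omega$ be the set of compatible pairs $\omega=(f,g)$ with $f\colon P(\R^m)\to D$ and $g\colon P(\R^n)\to D$.

\begin{definition}
A \emph{window} is a pair $c=(H,K)$ of three-dimensional subspaces $H\subseteq\R^m$ and $K\subseteq\R^n$. Let $\mc A(H)$ be the algebra of operators on $\R^m$ that preserve $H$ and act as a scalar on $H^\perp$. Define $\mc A(K)$ likewise, and put $\mc A_c=\mc A(H)\otimes\mc A(K)$.
\end{definition}

The algebra $\mc A(H)$ is isomorphic to $\mc E$, or to its first summand if $m=3$. So the rule, with Lemma~\ref{lem:product}(2) if $m$ or $n$ is $3$, gives a unique morphism
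\[ \omega_c\colon P(\mc A_c)\to D \]
that agrees with $f$ and $g$ on the local projections in $\mc A_c$.

\begin{definition}
For $r=1-2[u]\otimes[v]$, put $s=1-2[u]$ and $t=1-2[v]$, and define $\omega r=(f^r,g^r)$ by
\begin{align*}
f^r(p)&=\bigl(f(p)\wedge\neg g[v]\bigr)\vee\bigl(f(sps)\wedge g[v]\bigr)\text,\\
g^r(q)&=\bigl(g(q)\wedge\neg f[u]\bigr)\vee\bigl(g(tqt)\wedge f[u]\bigr)\text.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:move}
The pair $\omega r$ is well defined and lies in $\Omega$. If $c=(H,K)$ is a window with $u\in H$ and $v\in K$, then $(\omega r)_c=\omega_c\circ\Ad_r$.
\end{lemma}
\begin{proof}
We first claim that $f(p)\wedge\neg g[v]$ and $f(p')\wedge g[v]$ are commeasurable for all $p,p'$. If $p,p'$ have rank one, choose a window $c$ containing their ranges and $v$. The two elements are then images under $\omega_c$ of orthogonal projections. The general case follows by taking joins. So $f^r$ is well defined.

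Let $p$ range over a Boolean subalgebra of $P(\R^m)$. By the claim, all the elements $f(p)\wedge\neg g[v]$ and $f(sps)\wedge g[v]$ lie in one Boolean subalgebra of $D$. There they define Boolean homomorphisms into the intervals below $\neg g[v]$ and $g[v]$. Their join $f^r$ is thus a Boolean homomorphism. Hence $f^r$ is a morphism, and symmetrically so is $g^r$.

If the window $c$ contains $u$ and $v$, then~\eqref{eq:control} shows that $\omega_c\circ\Ad_r$ agrees with $f^r$ and $g^r$ on the local projections in $\mc A_c$. For $p,q$ of rank one we can choose $c$ to contain their ranges as well, so $f^r(p)\odot g^r(q)$. Taking joins shows that $\omega r$ is compatible. The last assertion follows from the uniqueness of $(\omega r)_c$.
\end{proof}

We record the effect of several reflections $r_i=1-2[u_i]\otimes[v]$ with the same $v$. Put $S=(1-2[u_1])\cdots(1-2[u_k])$ and $(f',g')=\omega r_1\cdots r_k$. Induction on $k$ gives
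\begin{equation}\label{eq:row}
g'[v]=g[v]\text,\qquad f'(p)=\bigl(f(p)\wedge\neg g[v]\bigr)\vee\bigl(f(SpS^{-1})\wedge g[v]\bigr)\text.
\end{equation}
There is a symmetric formula for reflections with the same $u$.

\begin{proposition}\label{prop:action}
The operations $\omega\mapsto\omega r$ for edge reflections $r$ extend to a right action of $O(N)$ on $\Omega$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:presentation} it suffices to check the defining relations of $\Gamma$, which include $r^2=1$. Write such a relation as $r_1\cdots r_k=1$ with $r_i=1-2[u_i]\otimes[v_i]$, and put $\omega'=(f',g')=\omega r_1\cdots r_k$. By Lemma~\ref{lem:move}, $\omega'_c=\omega_c$ for every window $c$ that contains all $u_i$ and $v_i$.

In (R1) and (R3) the $u_i$ span at most a plane, and so do the $v_i$. Hence $c$ can be chosen to contain the ranges of any given $p,q$ of rank one, and $\omega'=\omega$. In (R2) the $u_i$ span at most three dimensions and the $v_i$ span a line. The same argument gives $g'=g$, and~\eqref{eq:row} with $S=1$ gives $f'=f$.
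\end{proof}

Each $\omega=(f,g)$ defines a Boolean homomorphism on the diagonal projections of $\R^m\otimes\R^n$, by
\[ \omega(d)=\bigvee\bigl\{f[e_i]\wedge g[e_j] \bigm| [e_i\otimes e_j]\leq d\bigr\}\text. \]
If the window $c$ consists of coordinate subspaces, this agrees with $\omega_c$ on diagonal projections in $\mc A_c$.

\begin{lemma}\label{lem:diagonal}
If $U\in O(N)$, and the projections $d$ and $UdU^{-1}$ are both diagonal, then $(\omega U)(d)=\omega(UdU^{-1})$ for all $\omega\in\Omega$.
\end{lemma}
\begin{proof}
First let $U=r$ be an edge reflection, and choose an edge plane containing its vector. Write $d$ as the sum of its part $d_0$ in this plane and of single cells outside it. Then $rd_0r$ is diagonal, and $r$ fixes the other cells. For each summand there is a window of coordinate subspaces containing both the summand and the plane. So the formula holds for each summand by Lemma~\ref{lem:move}, and hence for $d$.

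If the formula holds for $(U_2,d)$ and for $(U_1,U_2dU_2^{-1})$, then it holds for $(U_1U_2,d)$. Transpositions of consecutive cells of the snake are edge reflections, so the formula holds for permutation matrices. After multiplying $U$ on both sides by permutation matrices, we may assume that $d$ projects onto the span of $b_1,\ldots,b_k$ and that $U$ commutes with $d$. Then $U\in O(k)\times O(N-k)$ is a product of edge reflections that commute with $d$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Proposition~\ref{prop:sound}, $P(\R^m\otimes\R^n)$ obeys the rule. We must show that each $\omega=(f,g)\in\Omega$ has a unique extension $h\colon P(\R^m\otimes\R^n)\to D$. Uniqueness follows from Proposition~\ref{prop:generate}.

Every projection has the form $UdU^{-1}$ with $U\in O(N)$ and $d$ diagonal. Define
\[ h(UdU^{-1})=(\omega U)(d)\text. \]
If $UdU^{-1}=Vd'V^{-1}$, then Lemma~\ref{lem:diagonal}, applied to $\omega V$ and $V^{-1}U$, gives $(\omega U)(d)=(\omega V)(d')$. So $h$ is well defined. Commuting projections are diagonalized by a common $U$, and $\omega U$ is a Boolean homomorphism on diagonal projections. So $h$ is a morphism.

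Let $p=S[e_1]S^{-1}$ with $S\in O(m)$, and fix $j$. The operator $U=S\otimes[e_j]+1\otimes(1-[e_j])$ is a product of edge reflections in row $j$. By~\eqref{eq:row},
\[ h(p\otimes[e_j])=(\omega U)([e_1]\otimes[e_j])=f(p)\wedge g[e_j]\text. \]
The join over $j$ gives $h(p\otimes1)=f(p)$ for $p$ of rank one, and hence for all $p$. The same argument with columns gives $h(1\otimes q)=g(q)$.
\end{proof}

\begin{remark}
Let $\mc K$ be the class of all algebras that obey the qutrit rule. Theorem~\ref{D} shows that $P(\R^m)\circledast_{\mc K}P(\R^n)\cong P(\R^{mn})$ for all $m,n\geq3$. So the real part of Theorem~\ref{B} also holds for a monoidal structure whose definition mentions no Hilbert space of dimension above nine.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

We have determined the pairs of finite-dimensional real or complex Hilbert spaces whose tensor product can come from a monoidal structure on $\pBA$ with unit $2$. Among spaces of dimension at least two, they are the real pairs in which both dimensions are at least three. Three separate features limit a logical description: the excess of symmetries in dimension two, the relative sign of two imaginary units, and the comparison of real parameters between the parts.

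Our positive results are confined to finite dimension. Proposition~\ref{prop:generate} and Lemma~\ref{lem:presentation} both use finite products of reflections, and in infinite dimension countable joins seem more appropriate.

\begin{problem}
Is there an analogue of Theorem~\ref{D} for separable real Hilbert spaces, among partial Boolean algebras in which countable commeasurable sets have joins?
\end{problem}

The qutrit rule has continuum many premises, and by Theorem~\ref{C} rules with finitely many premises do not suffice. The intermediate case is not decided here.

\begin{problem}
Can the monoidal structure of Theorem~\ref{B} be chosen to preserve countably directed colimits in each variable?
\end{problem}

\end{document}
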